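\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\va}{\varphi}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sI}{\mathsf{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\title{Global weak solutions with large data for compressible fluid models of Korteweg type in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the isothermal Navier--Stokes--Korteweg system in $\R^3$ has a global weak solution for all initial data of finite energy, when the viscosity is non-degenerate (for instance constant) and the capillarity coefficient is proportional to $\rho^{-r}$, $r\geq2$, near the vacuum. The critical exponent $r=2$ is included. So are capillarities which are constant outside an arbitrarily small neighbourhood of the vacuum, and for these every pressure $\rho^\gamma$ with $\gamma>1$ is allowed. For such coefficients, B.~Haspot \cite{H} obtained global weak solutions in dimension two and for small energy. Our proof also removes the smallness condition in dimension two.
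\end{abstract}

\section{Introduction}
\subsection{The Korteweg model}
In the theory of Korteweg, as formulated by J.~E.~Dunn and J.~Serrin \cite{DS}, the density $\rho$ and the velocity $u$ of an isothermal capillary fluid satisfy
\begin{equation}\label{sys}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)+\n P(\rho)=\dv S+\dv K,
\end{cases}
\end{equation}
where $P(\rho)=\rho^\gamma$ and
\begin{align}
S&=\mu(\rho)(\n u+{}^t\n u)+\lambda(\rho)\dv u\,\mathrm{Id},\label{S}\\
K&=\Big(\rho\kappa(\rho)\D\rho+\tfrac12\big(\kappa(\rho)+\rho\kappa'(\rho)\big)|\n\rho|^2\Big)\mathrm{Id}-\kappa(\rho)\n\rho\otimes\n\rho.\notag
\end{align}
We work in $\R^N$, $N\in\{2,3\}$, with a density $\bar\rho>0$ at infinity. Throughout the paper,
$$
z=A(\rho)=\int_{\bar\rho}^\rho\sqrt{\kappa(s)}\,ds,\qquad a=\rho\sqrt{\kappa(\rho)},\qquad V=\frac1\rho,
$$
$$
\Pi(\rho)=\frac{\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)}{\gamma-1},\qquad
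\Phi=\Pi'(\rho)-\sqrt{\kappa(\rho)}\,\D z.
$$
A prime denotes a derivative with respect to $\rho$, and a subscript $z$ a derivative with respect to $z$. The function $\Phi$ is the chemical potential, and we have
\begin{equation}\label{K}
K=\Big(\dv(a\n z)+\big(\tfrac12-a_z\big)|\n z|^2\Big)\mathrm{Id}-\n z\otimes\n z,\qquad \n P-\dv K=\rho\n\Phi.
\end{equation}
The energy inequality is
\begin{equation}\label{energy}
\mathcal E(t)+\int_0^t\!\!\int_{\R^N}S:\n u\leq\mathcal E_0,\qquad
\mathcal E=\int_{\R^N}\Big(\tfrac12\rho|u|^2+\Pi(\rho)+\tfrac12|\n z|^2\Big)dx,
\end{equation}
where $\mathcal E_0$ is the initial energy. It bounds the quadratic terms of $K$ only in $L^\infty(L^1)$. To construct weak solutions, one therefore has to exclude both oscillations and concentrations of $\n z$.

R.~Danchin and B.~Desjardins \cite{DD} constructed strong solutions in critical spaces, and studied weak solutions near an equilibrium in dimension two under pointwise control of the density. B.~Haspot \cite{H} dispensed with this control when $\kappa(\rho)=\kappa_0\rho^{-2}$, and when $\kappa(\rho)$ equals $\rho^{-2-\varepsilon}$ for small densities ($\varepsilon\geq0$) and is constant for large ones. His existence theorems allow general non-degenerate viscosities, but they require $N=2$ and small data. Both restrictions come from absorbing the quadratic terms of $K$ by a Sobolev inequality.

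For large data in several dimensions, the existing theory relies on the entropy of D.~Bresch, B.~Desjardins and C.-K.~Lin \cite{BDL}. This entropy requires an algebraic relation between $\mu$ and $\lambda$ which excludes constant viscosities. For $\mu$ proportional to $\rho$ and $\lambda=0$, global weak solutions were obtained by I.~Lacroix-Violet and A.~Vasseur \cite{LV} for $\kappa=\kappa_0/\rho$, by P.~Antonelli and S.~Spirito \cite{AS} for constant $\kappa$, and by A.~J\"ungel and F.~Philipp \cite{JP} for the intermediate powers. Large strong solutions have recently been constructed when $\kappa$ is also tied to $\mu$, see \cite{HMZ,GHMZ}. Without such relations one can construct generalized solutions whose momentum equation contains defect measures, see \cite{EGLOS}. For dimension one we refer to \cite{H,GL,ABS}.

We return here to the coefficients of \cite{H}. We assume that $\mu,\lambda,\kappa$ are smooth on $(0,\infty)$ and satisfy the following conditions.
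\begin{itemize}
\item[(H1)] $\mu\geq\mu_0>0$, $2\mu+N\lambda\geq0$ and $\mu+|\lambda|\leq C(1+\rho)^m$. Here $m=2$ if $N=3$, and $m\geq2$ is arbitrary if $N=2$.
\item[(H2)] There are $r\geq2$, $\beta\geq-2$, $\kappa_0>0$ and $\rho_*\in(0,\bar\rho)$ such that $\kappa(\rho)=\kappa_0\rho^{-r}$ for $\rho\leq\rho_*$, while $C^{-1}\rho^\beta\leq\kappa\leq C\rho^\beta$ and $\rho|\kappa'|\leq C\kappa$ for $\rho\geq\rho_*$.
\item[(H3)] $\gamma>1$. If $N=3$ and $\beta\leq-1$, then moreover $\gamma>2-\beta$.
\end{itemize}
Our main result, Theorem \ref{Tmain}, states that \emph{under (H1)--(H3), system \eqref{sys} has a global weak solution for all initial data of finite energy}. In dimension three, this covers the capillarities of \cite{H} that are constant for large densities, for every $\gamma>1$, and it covers $\kappa_0\rho^{-2}$ for $\gamma>4$. In dimension two both families are covered for every $\gamma>1$. To our knowledge, no large data existence theorem in dimension three was available for these models. A capillarity which stays constant down to the vacuum is not covered, see Remark \ref{Rlimit}.

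The proof starts from the momentum equation divided by $\rho$, in which the capillary force is a gradient. Integration along a segment gives a Bernoulli law for $\Phi$. We multiply this law by a function of the density and average over all unit segments. This is related to the pressure estimate of P.-L.~Lions \cite{L}, with an inverse of the divergence made of line integrals as in Bogovskii's formula \cite{B}.

The division by $\rho$ produces the term $S\n(1/\rho)$, which the energy does not control for $r$ close to $2$. In dimension three we handle it by normalizing the multiplier separately on each segment, so that a small region of very low density affects only the segments which meet it. A convexity property shows that the normalization preserves the sign of the capillary term. For $r=2$ this is the convexity of $\phi\mapsto\log\int\exp\phi$.

Section \ref{S2} contains the consequences of the energy inequality and the calculus on segments. In Section \ref{S3} we prove the estimates near the vacuum, then the strong compactness of $\n z$, and finally the existence theorem. The approximate solutions are constructed in the appendix.

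\section{Classical a priori estimates and averages along segments}\label{S2}
Conditions (H1)--(H3) are assumed from now on.

\subsection{Classical a priori estimates}
We have $(\log\rho)_z=1/a$ and $a_z=1+\rho\kappa'/(2\kappa)$. By (H2), $A$ is a diffeomorphism from $(0,\infty)$ onto $\R$, and
\begin{equation}\label{coef}
\begin{gathered}
c\leq a\leq C(1+|z|),\qquad |a_z|\leq C,\qquad c\,|\log(\rho/\bar\rho)|\leq|z|\leq Ca(1+|\log\rho|),\\
|(\sqrt\kappa)_z|\leq CV,\qquad |(\kappa^{-1/2})_z|\leq C\kappa^{-1/2}/a .
\end{gathered}
\end{equation}
We set $\tilde S=(1+\rho)^{-m/2}S$ and $\Gamma=(1+\rho)^{m/2}V$. Thus $VS=\Gamma\tilde S$ and $\Gamma\geq1+V$, with equality if $N=3$.

\begin{lemma}\label{Lenergy}
If $z\in H^1_{loc}$ and $\mathcal E\leq\mathcal E_0$, then $\|z\|_{H^1}\leq C$. If moreover $u\in H^1$ and $S$ is given by \eqref{S}, then $\|u\|_{H^1}^2+\|\tilde S\|_{L^2}^2\leq C(1+\int S:\n u)$. The constant depends on $\mathcal E_0$.
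\end{lemma}
\begin{proof}
Since $\Pi\geq c\min(z^2,1)$, the measure of $\{|z|>1\}$ is at most $C$. The Poincar\'e inequality for $(|z|-1)_+$ gives the first bound.

Let $\mathbb D^\circ u$ be the traceless symmetric part of $\n u$. Then
$$S:\n u=2\mu|\mathbb D^\circ u|^2+\tfrac1N(2\mu+N\lambda)(\dv u)^2\geq c|\tilde S|^2,$$
and $2\int|\mathbb D^\circ u|^2\geq\int|\n u|^2$. Finally, separating the set $\{|z|>1\}$, we get
$$\|u\|_{L^2}^2\leq C+C\|u\|_{L^4}^2\leq C+C\|u\|_{L^2}^{2-N/2}\|\n u\|_{L^2}^{N/2}.\qedhere$$
\end{proof}

Bounds on $\|z\|_{H^1}$ and $\|\Pi(\rho)\|_{L^1}$ also bound $\rho$ in $L^q_{loc}$. Here $q=\max(\gamma,3\beta+6)$ if $N=3$. If $N=2$, any finite $q$ is allowed, by Trudinger's inequality. By (H3) we therefore have
\begin{equation}\label{q}
q>2+b,\qquad\text{where } b=\max(1,-\beta)\in[1,2].
\end{equation}
Note also that $\kappa^{-1/2}=\rho/a\leq C\rho^{b/2}$.

\begin{definition}\label{Dweak}
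Initial data $(\rho_0,u_0)$ have \emph{finite energy} if $\rho_0>0$ a.e., $A(\rho_0)\in H^1_{loc}$ and $\mathcal E_0<\infty$. A \emph{global weak solution} with these data is a pair $(\rho,u)$, with $\rho>0$ a.e., such that for every $T>0$:
\begin{itemize}
\item $z\in L^\infty(0,T;H^1)$, $u\in L^2(0,T;H^1)$, and \eqref{energy} holds for a.e.\ $t$;
\item \eqref{sys} holds in $\mathcal D'((0,T)\times\R^N)$, with $S$ and $K$ given by \eqref{S} and \eqref{K};
\item $\rho$ and $\rho u$ belong to $C([0,T];\mathcal D')$ and equal $\rho_0$ and $\rho_0u_0$ at $t=0$.
\end{itemize}
\end{definition}

Our approximation scheme has a small source of mass, so we prove the estimates in the following class.

\begin{definition}\label{Dapp}
An \emph{approximate solution with bound $C_0$} on $(0,T)$ consists of $\rho$, $u$, a symmetric tensor $S$ and a scalar $\sigma$ such that $z\in L^\infty((0,T)\times\R^N)\cap L^2(0,T;H^2)$,
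\begin{equation}\label{app}
\begin{cases}
\p_t\rho+\dv(\rho u)=\rho\sigma,\\
\p_t(\rho u)+\dv(\rho u\otimes u)+\rho\n\Phi=\dv S+\frac12\rho\sigma u
\end{cases}
\end{equation}
in the sense of distributions, and
$$
\sup_t\big(\|z\|_{H^1}+\|\Pi(\rho)\|_{L^1}\big)+\|g\|_{L^2(0,T)}\leq C_0,\qquad
g(t)^2=\|u\|_{H^1}^2+\|\sigma\|_{L^2}^2+\|\tilde S\|_{L^2}^2.
$$
\end{definition}

Here $\rho\n\Phi$ means $\n(\rho\Phi)-\Phi\n\rho$, and \eqref{K} remains valid. The norms of $z$ in $L^\infty$ and $L^2(H^2)$ serve only to justify computations. The constants $C$ below may depend on $C_0$ and $T$, but never on these two norms.

The first equation of \eqref{app} gives
\begin{equation}\label{zt}
\p_tz=-u\cdot\n z+a(\sigma-\dv u),
\end{equation}
so $\p_tz$ is bounded in $L^2(0,T;L^{3/2}_{loc})$ in terms of $C_0$.

Call a function \emph{admissible} if it is bounded, its gradient is in $L^\infty(L^2)$, and its time derivative is in $L^2(L^{3/2}_{loc})$. Since $u\in L^2(L^6)$, mollification shows that compactly supported admissible fields can be used as test functions in \eqref{app}. Testing with $V$ times a smooth field, we obtain
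\begin{equation}\label{vel}
\p_tu+\n\Phi=\dv(VS)-W,\qquad W=S\n V+u\cdot\n u+\tfrac12\sigma u\in L^1((0,T)\times\R^N).
\end{equation}
The same test functions are allowed in \eqref{vel}.

\subsection{Averages along segments}
\begin{notation}
Let $\Omega=\R^N\times\Sp^{N-1}$, with the measure $dx\,de$, where $de$ is the uniform probability. For a function $\phi$ on $\R^N$ and a function $\Theta$ on $\Omega$ we write
$$
\av{\phi}(x,e)=\int_0^1\phi(x+se)\,ds,\qquad [\Theta](y)=\int_{\Sp^{N-1}}\int_0^1\Theta(y-se,e)\,ds\,de.
$$
More generally, $\av\cdot$ is the mean in $s\in(0,1)$, and functions on $\R^N$ are always evaluated at $x+se$ inside it. On $\Omega$, the operators $\n$, $\dv$, $\D$ act on $x$.
\end{notation}
By Fubini's theorem,
\begin{equation}\label{fub}
\int_\Omega\av\phi\,\Theta=\int_{\R^N}\phi\,[\Theta]\leq\|\phi\|_{L^1}\|[\Theta]\|_{L^\infty}.
\end{equation}
We estimate products of averages by combining \eqref{fub}, H\"older's inequality for the mean $[\cdot]$, and the next lemma.

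\begin{lemma}\label{Lhardy}
For $y\in\R^N$ and $1\leq p<\infty$,
$$\int_{\Sp^{N-1}}\Big(\int_{-1}^1\phi(y+se)^2ds\Big)^{p/2}de\leq C_p\|\phi\|^p_{H^1(B(y,1))}.$$
In particular $[\av{\phi^2}^{p/2}](y)\leq C_p\|\phi\|^p_{H^1(B(y,1))}$. If $p>3$, we also have $[\av{|\phi|}^p]\leq C_p\|\phi\|_{L^p}^p$.
\end{lemma}
\begin{proof}
For $N=2$ the first bound follows from the trace theorem. For $N=3$, let $\zeta(e)=(\int_0^1\phi(y+se)^2ds)^{1/2}$. Hardy's inequality bounds $\zeta$ in $L^2(\Sp^2)$, and $|\n_e\zeta|^2\leq\int_0^1s^2|\n\phi(y+se)|^2ds$. So $\zeta$ is bounded in $H^1(\Sp^2)$, which embeds in $L^p(\Sp^2)$. The last bound follows from $(\int_0^1|\phi|\,ds)^p\leq C\int_0^1|\phi|^ps^{N-1}ds$, which holds for $p>N$.
\end{proof}

We also need a maximal form of the averaging lemma of \cite{GLPS}. Set
$$f^*(x,e)=\sup_{0\leq s\leq1}\Big|\int_0^s\n f(x+s'e)\,ds'\Big|.$$

\begin{lemma}\label{Lavg}
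Let $1<\ell<2<p<\infty$ and $\frac1\ell+\frac1p<1$. There are $p_0>2$ and $\tau\in(0,1)$ such that
$$\|f^*\|_{L^2(\Omega)}+\|f^*\|_{L^{p_0}(\Omega)}\leq C\|f\|_{W^{1,\ell}}^\tau\|f\|_{L^p}^{1-\tau}.$$
\end{lemma}
\begin{proof}
Define $\tau$ by $\frac12=\frac\tau\ell+\frac{1-\tau}p$, so that $\tau>\frac12$. The Littlewood--Paley blocks $f_k$, $k\geq0$, satisfy $\|f_k\|_{L^2}\leq C2^{-k\tau}\|f\|_{W^{1,\ell}}^\tau\|f\|_{L^p}^{1-\tau}$. For an interval $I$ we have
$$\int_{\Sp^{N-1}}\Big|\int_I\exp(is\,\xi\cdot e)\,ds\Big|^2de\leq C\min\big(|I|^2,|I|/|\xi|\big).$$
By Plancherel's theorem, a sum over the dyadic subintervals of $[0,1]$ of length $2^{-l}$ gives
$$\sum_I\Big\|\int_I\n f_k(x+se)\,ds\Big\|_{L^2(\Omega)}^2\leq C2^k\min(1,2^{k-l})\|f_k\|_{L^2}^2.$$
Each interval $[0,s)$ is a disjoint union of dyadic intervals, with at most one of each length. Hence $\|f_k^*\|_{L^2}\leq C(k+1)2^{k/2}\|f_k\|_{L^2}$. Bernstein's inequality gives $\|f_k^*\|_{L^\infty}\leq C2^{5k/2}\|f_k\|_{L^2}$. We interpolate, with $p_0$ close to $2$, and sum over $k$.
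\end{proof}

We shall use the following \emph{chain rule}, which is proved by mollification. Let $v_1,v_2\in L^2_{loc}(H^1_{loc})$ satisfy $\p_tv_k=\dv X_k+Y_k$, with $X_k\in L^2_{loc}$ and $Y_k\in L^1_{loc}$. Let $\Xi$ be smooth, with bounded first and second derivatives on a convex set containing the values of $v=(v_1,v_2)$. Then
\begin{equation}\label{chain}
\p_t\Xi(v)=\sum_k\Big(\dv\big(\p_k\Xi(v)X_k\big)-X_k\cdot\n\big(\p_k\Xi(v)\big)+\p_k\Xi(v)Y_k\Big).
\end{equation}

\subsection{The momentum equation along segments}
\begin{notation}
With an approximate solution we associate the following functions of $(t,x,e)$:
\begin{gather*}
E=\av{|\n z|^2}^{1/2},\quad D=\av{\Gamma^2|\n z|^2}^{1/2},\quad B=1+\av{z^2}^{1/2},\quad U=\av{|u|^2}^{1/2},\\
G=\av{|u|^2+|\n u|^2+\sigma^2+|\tilde S|^2}^{1/2},\qquad R=B^2(G+E+UE).
\end{gather*}
\end{notation}
By \eqref{fub} and Lemma \ref{Lhardy}, $\int_\Omega R^2\leq C(1+g^2)$. Thus
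\begin{equation}\label{R}
\|R\|_{L^2((0,T)\times\Omega)}\leq C.
\end{equation}
Moreover
\begin{equation}\label{W}
\sup_s|u(x+se)|\leq CG,\qquad\av{V|S|}\leq\av{\Gamma^2}^{1/2}G,\qquad\av{|W|}\leq C(DG+G^2).
\end{equation}

Let $1/\delta$ be an integer, and divide $[0,1]$ into intervals of length $\delta$. For a function $\phi$ of $s$, let $\sM\phi$ be its mean on each interval, and let $\sI\phi$ be its primitive with zero mean on each interval. Then
\begin{equation}\label{I}
\sI\p_s\phi=\phi-\sM\phi,\qquad|\sI\phi|\leq\av{|\phi|},\qquad|\sI\phi|\leq\sqrt\delta\,\av{\phi^2}^{1/2}.
\end{equation}

\begin{proposition}\label{Pbal}
Let $f$ be admissible. Set $F=\sqrt\kappa f$, $\psi=\sI(u\cdot e)$ and $j=\av{f\psi}$. For a.e.\ $e$ we have, in the sense of distributions in $(t,x)$,
\begin{equation}\label{bal}
\p_tj-\dv\av{F\n z}+\av{\n F\cdot\n z}+\av{(f-\sM f)\Pi'}=\dv X+Y,
\end{equation}
where
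\begin{align*}
X&=\av{f\,\sI(VSe)}-\av{(\sM f)\sqrt\kappa\,\n z},\\
Y&=\av{\psi\,\p_tf}-\av{\n f\cdot\sI(VSe)}-\av{f\,\sI(W\cdot e)}
+\av{\sqrt\kappa\,(\sM\n f)\cdot\n z}+\av{(\sM f)\n\sqrt\kappa\cdot\n z}.
\end{align*}
\end{proposition}
\begin{proof}
Evaluate \eqref{vel} at $x+se$, take the scalar product with $e$ and apply $\sI$. This gives
$$\p_t\psi+\Phi-\sM\Phi=\dv\sI(VSe)-\sI(W\cdot e).$$
We multiply by $f$ and average in $s$. Against a test function $\zeta(t,x)$, this amounts to testing \eqref{vel} with
$$y\longmapsto e\int_0^1\zeta(t,y-se)\,({}^t\sI f)(t,y-se,s)\,ds,$$
where ${}^t\sI$ is the transpose of $\sI$. This field is admissible, so the operation is legitimate. It remains to write $\av{f(\Phi-\sM\Phi)}=\av{(f-\sM f)\Phi}$ and to apply Leibniz's rule to the terms containing $\D z$.
\end{proof}

For a fixed approximate solution and a.e.\ $e$, the functions $\n j$, $X$ and $\av{F\n z}$ are in $L^2$, and $Y\in L^1_{loc}$. So \eqref{chain} applies to $j$. If $f$ is a smooth function of $z$ vanishing at $z=0$, then $j$, the flux $\av{F\n z}+X$ and the undifferentiated terms of \eqref{bal} are integrable on $(0,T)\times\Omega$. In that case integration over $\R^N$ produces no contribution from infinity.

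\section{Existence of global weak solutions}\label{S3}
In Sections \ref{S31} and \ref{S32} we consider an approximate solution with bound $C_0$, and we take $\delta=1$, so that $\sM f=\av f$. We fix an interval $I\Subset(0,T)$ and a function $0\leq\phi\in C_0^\infty(0,T)$ equal to $1$ on $I$. The constants may depend on $I$.

\subsection{Gain of regularity near the vacuum in the case $N=2$}\label{S31}
\begin{theorem}\label{T2}
If $N=2$, then $\av{\Gamma^2}+\av\kappa\leq C$ and $\int_I\int_{\R^2}\Gamma^2|\n z|^2\leq C$.
\end{theorem}
\begin{proof}
By Trudinger's inequality, $\exp(p|z|)$ is bounded in $W^{1,1}$ of every ball of radius $2$, for each $p$. The trace theorem gives $\av{\exp(p|z|)}\leq C_p$. With \eqref{coef}, this proves the first assertion.

Take $F=\sinh(pz)$ in Proposition \ref{Pbal}, with $p$ so large that $F_z\geq c\Gamma^2$. Then $\av{\n F\cdot\n z}\geq cD^2$ and $f\Pi'\geq0$. By the Cauchy--Schwarz inequality, \eqref{zt} and \eqref{W},
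$$\av{|f|}+\av{|\Pi'|}\leq C\av{z^2}^{1/2}\leq C,\qquad\av{|\n f|}\leq CE,\qquad\av{|\p_tf|}\leq CG(1+E).$$
It follows that $|Y|\leq CR(R+D)$, $|j|\leq C\av{z^2}^{1/2}U$ and $|\av f\av{\Pi'}|\leq C\av{z^2}$. We multiply \eqref{bal} by $\phi$, integrate, and use \eqref{R} and Young's inequality.
\end{proof}

\subsection{Gain of regularity near the vacuum in the case $N=3$}\label{S32}
In dimension three $\av{\Gamma^2}$ is not bounded by the energy, and we have to normalize. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(0,\rho_*/2]$ and $\chi=0$ on $[\rho_*,\infty)$. In Proposition \ref{Pbal} we take
$$f=-\chi(\rho)V.$$
Both $f$ and $\Pi'$ are nondecreasing in $\rho$, so that $\mathcal P=\av{(f-\av f)\Pi'}\geq0$. We define
$$
w=V^{r/2},\qquad Q=9+\av{w^2},\qquad\nu=\min(r,4),\qquad\La=Q^{1/\nu},\qquad
h=\begin{cases}\log Q&\text{if }r=2,\\1&\text{if }r>2,\end{cases}
$$
$$\omega=\frac h{\La^2},\qquad J=\omega j,\qquad\vartheta=\frac1{1+J^2},\qquad d=\frac D\La .$$

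\begin{theorem}\label{T3}
Let $N=3$ and $Z(t)=3+\sup_{y}\|w(t)\|_{H^1(B(y,1))}$. Then
\begin{equation}\label{gain}
\int_I\int_\Omega\vartheta\,(d^2+\omega\mathcal P)\leq C\qquad\text{and}\qquad\int_I\log Z(t)\,dt\leq C.
\end{equation}
\end{theorem}
\begin{proof}
\textbf{1) The equation for $j$.} Let $c_0=\kappa_0/r$. Where $\rho\leq\rho_*/2$, a direct computation gives
$$F\n z=c_0\n(w^2),\qquad\n F\cdot\n z=c_0\Big(2+\frac4r\Big)|\n w|^2,\qquad|\n w|=\frac r{2\sqrt{\kappa_0}}V|\n z|.$$
Elsewhere $F$, $F_z$, $w$ and $w_z$ are bounded. Hence \eqref{bal} becomes
\begin{equation}\label{bal3}
\p_tj-c_0\D Q+c_0\Big(2+\frac4r\Big)\av{|\n w|^2}+\mathcal P=\dv\tilde X+\tilde Y,
\end{equation}
with $|\tilde X-X|\leq CE$ and $|\tilde Y-Y|\leq CE^2$. We also have
\begin{equation}\label{Dw}
\av{|\n w|^2}\leq CD^2,\qquad D^2\leq C\av{|\n w|^2}+CE^2.
\end{equation}

\textbf{2) Bounds on each segment.} The definitions give
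\begin{equation}\label{elem}
\av{\Gamma^2}\leq C\La^2,\qquad\La\leq\sqrt Q,\qquad h^2\sqrt Q\leq C\La^2,\qquad\av\kappa\leq CQB^2.
\end{equation}
At each point of the segment,
$$ha\Gamma\leq C(1+|z|)(\Gamma+\La).$$
For $r>2$ this follows from \eqref{coef}. Let $r=2$. If $V\leq\sqrt\La+1/\rho_*$, then $h\Gamma\leq C\La$ and we use \eqref{coef} again. Otherwise $a=\sqrt{\kappa_0}$ and $h\leq4\log V\leq C(1+|z|)$. This proves the inequality, and we deduce
\begin{equation}\label{log}
h\av\Gamma\leq CB\La,\qquad h\av{a\Gamma|\n z|}\leq CB\La(d+E).
\end{equation}

We have $|f|\leq\Gamma$, $|\n f|\leq C\Gamma|\n z|$ and $|\p_tf|\leq C\Gamma(|u||\n z|+|\n u|+|\sigma|)$. In particular $\av{|\n f|}\leq C\La E$. Recall that $\sqrt\kappa\leq a\Gamma$. By \eqref{W}, \eqref{elem} and \eqref{log}, the five terms of $\omega Y$ are bounded, in order and up to a constant, by
$$UG(1+E),\qquad B(d+E)G,\qquad B(dG+G^2),\qquad BE(d+E),\qquad BdE.$$
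Similarly, $|X|\leq C\av\Gamma(\La G+\sqrt QBE)$ and $|\n j|\leq\av\Gamma G+U\av{|\n f|}$. Therefore
\begin{equation}\label{err}
\omega|\tilde Y|\leq CR(d+R),\quad\omega|\tilde X|\leq C\frac{\sqrt Q}\La R,\quad|\n j|\leq C\La R,\quad|J|\leq\frac{CBU}\La .
\end{equation}
Next, $\p_tw^2=-u\cdot\n w^2+rw^2(\dv u-\sigma)$ and $\sup_sw\leq\sqrt Q+CD$. This gives
\begin{equation}\label{Qd}
|\n Q|^2\leq4Q\av{|\n w|^2}\leq CQ\La^2d^2,\qquad|\p_tQ|\leq CQG(1+d).
\end{equation}

\textbf{3) The normalized estimate.} We apply \eqref{chain} to $\arctan J$, viewed as a function of $(Q,j)$. This is allowed because $Q$ is bounded for a fixed approximate solution. Let $k=-d\log\omega/d\log Q$. Thus $k=2/\nu$ if $r>2$, and $k=1-1/h$ if $r=2$. In both cases $0<k<1$. We have
$$\p_t\arctan J=\omega\vartheta\,\p_tj-k\vartheta J\frac{\p_tQ}Q,\qquad
\n(\omega\vartheta)=-k\omega\vartheta(1-2\vartheta J^2)\frac{\n Q}Q-2\omega^2\vartheta^2J\n j.$$
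From \eqref{elem}, \eqref{err}, \eqref{Qd} and $\vartheta|J|\leq\min(|J|,\sqrt\vartheta)$ we get
$$|\tilde X||\n(\omega\vartheta)|\leq C\vartheta R(d+R),\qquad\vartheta|J|\frac{|\p_tQ|}Q\leq C(R^2+\sqrt\vartheta\,Rd).$$
In the product $\n Q\cdot\n(\omega\vartheta)$, the term containing $J^2$ is nonnegative. We drop it and obtain
$$\n Q\cdot\n(\omega\vartheta)\geq-k\omega\vartheta\frac{|\n Q|^2}Q-\omega^2\vartheta|\n j||\n Q|
\geq-k\omega\vartheta\frac{|\n Q|^2}Q-C\vartheta Rd.$$
Finally, $f$ vanishes near $z=0$, so $|f|\leq C\Gamma|z|$. Thus $|J|\leq C\av{z^2}^{1/2}U$, which is bounded in $L^1((0,T)\times\Omega)$. Multiplying by $\phi$, integrating and using \eqref{bal3}, we arrive at
\begin{equation}\label{main}
\int_0^T\!\!\int_\Omega\phi\,\vartheta\,(c_0\mathcal H+\omega\mathcal P)\leq C+C\int_0^T\!\!\int_\Omega\phi\,(R^2+\sqrt\vartheta\,Rd),
\end{equation}
where
$$\mathcal H=\omega\Big(\Big(2+\frac4r\Big)\av{|\n w|^2}-k\frac{|\n Q|^2}Q\Big).$$

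\textbf{4) Coercivity.} If $r>2$, then $2+\frac4r-\frac8\nu>0$, and \eqref{Qd} gives
\begin{equation}\label{coer1}
\mathcal H\geq c\La^{-2}\av{|\n w|^2}.
\end{equation}
If $r=2$, then $w=V$, $Q=\La^2$ and $\n h=\n Q/Q$. Since $\av{V^2}\leq Q$, we have
$$\av{|2\n V-V\n h|^2}\leq4\av{|\n V|^2}-|\n Q|^2/Q.$$
Consequently
\begin{equation}\label{coer2}
\mathcal H\geq\frac4Q\av{|\n V|^2}+\frac{h-1}Q\av{|2\n V-V\n h|^2},
\end{equation}
and \eqref{coer1} holds in this case too. By \eqref{Dw}, $d^2\leq C(\mathcal H+E^2)$. We can therefore absorb the last term of \eqref{main}, which is finite. This proves the first part of \eqref{gain}, together with
\begin{equation}\label{m}
\int_I\mathcal M(t)\,dt\leq C,\qquad\text{where }\mathcal M(t)=\int_\Omega\vartheta\mathcal H.
\end{equation}

\textbf{5) Removal of the weights.} Fix $t$. The number $Z=Z(t)$ is finite. By \eqref{m}, it is enough to show that
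\begin{equation}\label{logZ}
\log Z\leq C(1+\mathcal M+g^2).
\end{equation}
Lemma \ref{Lhardy} and \eqref{err} give $[Q]\leq CZ^2$ and $[\La^2J^2]\leq Cg^2$.

\emph{Case $r>2$.} By Jensen's inequality,
$$[\vartheta\La^{-2}]\geq[\La^2(1+J^2)]^{-1}\geq c\,(Z^{4/\nu}+g^2)^{-1}.$$
So \eqref{fub} and \eqref{coer1} yield $\|\n w\|_{L^2}^2\leq C\mathcal M(Z^{4/\nu}+g^2)$. Since $\|z\|_{L^2}\leq C_0$, we have $w\leq C$ on half of each unit ball, whence $Z\leq C(1+\|\n w\|_{L^2})$. As $4/\nu<2$, \eqref{logZ} follows.

\emph{Case $r=2$.} The preceding argument is now critical, and we use the factor $h-1\geq h/2$ in \eqref{coer2}. For a.e.\ $(y,e)$,
$$2e\cdot\n V(y)=\int_0^1e\cdot\big(2\n V(y)-V(y)\n h(y-se,e)\big)ds+V(y)\big(h(y,e)-h(y-e,e)\big).$$
We take absolute values and average in $e$. By Lemma \ref{Lhardy} and Jensen's inequality, the last term contributes at most $CV(y)\log Z$. To the integral we apply the Cauchy--Schwarz inequality with the weight $\vartheta h/Q$. Since $Q/h\leq Z+Q/\log Z$, the inverse weight satisfies
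$$\Big[\frac Qh(1+J^2)\Big]\leq C\Big(\frac{Z^2}{\log Z}+g^2\Big).$$
We square, integrate over a unit ball $\mathcal B$, and use \eqref{coer2}:
$$\|\n V\|_{L^2(\mathcal B)}^2\leq C\mathcal M\Big(\frac{Z^2}{\log Z}+g^2\Big)+C(\log Z)^2\|V\|_{L^2(\mathcal B)}^2.$$
By \eqref{coef}, $\log V$ is bounded in $L^6(\mathcal B)$. Hence
$$\|V\|_{L^2(\mathcal B)}^2\leq CZ+\|V\|_{L^6(\mathcal B)}^2\,\big|\mathcal B\cap\{V>\sqrt Z\}\big|^{2/3}\leq CZ+\frac{CZ^2}{(\log Z)^4}.$$
Taking the supremum over $\mathcal B$, we find that either $Z\leq C$ or $Z^2\leq C\mathcal M(Z^2/\log Z+g^2)$. This implies \eqref{logZ}.
\end{proof}

We shall use Theorems \ref{T2} and \ref{T3} through a cut-off on the set of segments.

\begin{corollary}\label{Ccut}
Let $N\in\{2,3\}$ and $L\geq1$. There is $\theta:I\times\Omega\to[0,1]$ with the following properties. Norms are taken on $I\times\Omega$, and $C$ is independent of $L$.
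\begin{itemize}
\item[(i)] $\|\n\theta\|_{L^2}\leq C/L$ and $\int_I\|[1-\theta]\|_{L^\infty(\R^N)}\,dt\leq C/L$.
\item[(ii)] $\|\theta D\|_{L^2}\leq C_L$. On $\{\theta>0\}$ we have $\av{\Gamma^2}\leq C_L$ and $\av\kappa\leq C_LB^2$.
\item[(iii)] $\p_t\theta=\dv X_\theta+Y_\theta$, with $\|X_\theta\|_{L^2}+\|Y_\theta\|_{L^1+L^2}\leq C_L$.
\end{itemize}
\end{corollary}
\begin{proof}
If $N=2$, take $\theta=1$. If $N=3$, let $\mathcal N=Q+j^2$ and $\theta=\chi_0(L^{-1}\log\mathcal N)$. Here $\chi_0$ is smooth with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

By \eqref{elem}, $J^2\leq Cj^2/Q$, so that $Q/\mathcal N\leq C\vartheta$. With \eqref{err} and \eqref{Qd} this gives
$$|\n\log\mathcal N|\leq\frac{|\n Q|}{\mathcal N}+\frac{2|\n j|}{\sqrt Q}\leq C(\vartheta d+R),$$
which is bounded in $L^2$. Next, $1-\theta\leq L^{-1}\log\mathcal N$ and $\mathcal N\leq CQ(1+U^2)$. Hence $[1-\theta]\leq CL^{-1}(\log Z+g^2)$. This proves (i).

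On $\{\log\mathcal N\leq2L\}$ the functions $Q$, $j$, $1/\omega$ and $1/\vartheta$ are bounded by $C_L$. So (ii) follows from \eqref{elem} and \eqref{gain}. On the same set, \eqref{gain}, \eqref{err} and \eqref{Qd} bound $\n Q$, $\n j$, $\tilde X$ in $L^2$. They bound $\tilde Y$, $\mathcal P$, $\av{|\n w|^2}$ in $L^1$, and $\p_tQ$ in $L^1+L^2$. Then (iii) follows from \eqref{bal3} and \eqref{chain}.
\end{proof}

\subsection{Results of compactness}
\begin{theorem}\label{Tcomp}
Let $(\rho_n,u_n,S_n,\sigma_n)$ be approximate solutions on $(0,T)$ with a common bound $C_0$. Then there is $z=A(\rho)\in L^\infty(0,T;H^1)$ such that, along a subsequence,
$$z_n\to z\ \text{ in }C([0,T];L^2_{loc})\cap L^2(0,T;H^1_{loc}),\qquad\rho_n^\gamma\to\rho^\gamma\ \text{ in }L^1(0,T;L^1_{loc}).$$
\end{theorem}
\begin{proof}
By \eqref{zt} and the Aubin--Lions lemma \cite{Si}, we may assume that $z_n\to z$ in $C([0,T];L^2_{loc})$ and a.e., with $\p_tz\in L^2(L^{3/2}_{loc})$. Fix $I\Subset(0,T)$, a ball $\mathcal B$ and $0\leq\va\in C_0^\infty(I\times\mathcal B)$. Below, $a,\kappa,\Pi',B,D,E,G,U,g$ refer to the $n$-th solution.

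\textbf{1) The multiplier.} Let $T_M$ denote truncation at the levels $\pm M$. For large $n$ set
$$\varepsilon_n=\frac1n+\sup_t\|z_n-z\|_{L^2(\mathcal B)},\qquad M_n=\sqrt{\log(1/\varepsilon_n)},\qquad y_n=z_n-T_{M_n}z.$$
We apply Proposition \ref{Pbal}, with an arbitrary $\delta$, to the admissible function $f=\va y_n/\sqrt\kappa$. Thus $F=\va y_n$.

The function $v_n=T_{M_n}z_n-T_{M_n}z$ satisfies $|v_n|\leq\min(2M_n,|z_n-z|)$. So it tends to $0$ in $L^\infty(L^p(\mathcal B))$ for all $p<\infty$. Since $|y_n|\leq|z_n|+|v_n|$, \eqref{coef} gives, for $\p=\n$ or $\p_t$,
\begin{align*}
|f|&\leq C\rho_n(1+|\log\rho_n|)(1+|v_n|),\\
|\p f|&\leq C\rho_n^{b/2}(1+|\log\rho_n|)(1+|v_n|)\big(|\p z_n|+|\p z|+|y_n|\big).
\end{align*}
Also $y_n\to0$ in $L^\infty(L^2(\mathcal B))$, so $f\to0$ in $L^\infty(L^1)$. Using \eqref{q}, which implies $2q/b>4$, we conclude that:
\begin{itemize}
\item $f\to0$ in $L^\infty(L^p)$ for all $p<q$;
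\item $\n f$ is bounded in $L^\infty(L^\ell)$ whenever $1\geq\frac1\ell>\frac12+\frac b{2q}$;
\item $\p_tf$ is bounded in $L^2(L^1)$.
\end{itemize}
By \eqref{q} we can choose $p>3$ and $\ell$ with $\frac1p+\frac1\ell<1$. Lemma \ref{Lavg} shows that $f^*\to0$ in $L^2(\Omega)\cap L^{p_0}(\Omega)$, uniformly in time. Since $f^*\leq\av{|\n f|}$, H\"older's inequality, \eqref{fub} and Lemma \ref{Lhardy} give
$$\int_\Omega(f^*U)^2\leq\Big(\int_\Omega(f^*)^{p_0}\Big)^{\frac1{p_0-1}}
\Big(\int_\Omega\av{|\n f|}\,U^{\frac{2(p_0-1)}{p_0-2}}\Big)^{\frac{p_0-2}{p_0-1}}\leq o(1)\,g^2.$$
Lemma \ref{Lhardy} also shows that $[\av{|f|}^p]\to0$ uniformly. Altogether,
\begin{equation}\label{small}
\begin{gathered}
f^*(1+U)+\av{|f|}(G+BE)\to0\ \text{ in }L^2(I\times\Omega),\\
\av{|f|}\av{|\Pi'|}\to0\ \text{ in }L^1(I\times\Omega).
\end{gathered}
\end{equation}

\textbf{2) The remainders.} Let $\theta$ be the cut-off of Corollary \ref{Ccut} for the $n$-th solution. From now on $j=\av{f\psi}$ refers to the present $f$. Integration by parts in $s$ gives $|\av{\n f\,\sI\zeta}|\leq Cf^*\av{|\zeta|}$ for any $\zeta$. Moreover $|\sM\n f|\leq2f^*/\delta$. Hence
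$$|\n j|\leq\av{|f|}G+Cf^*U.$$
On $\{\theta>0\}$, \eqref{W}, \eqref{I} and Corollary \ref{Ccut}(ii) give $|X|\leq C_{L,\delta}\av{|f|}(G+BE)$ and
\begin{multline*}
|Y|+|\av{(\sM f)\Pi'}|\leq\sqrt\delta\,U\av{|\p_tf|}\\
+C_{L,\delta}\Big(f^*(G+BE)+\av{|f|}\big(DG+DE+G^2+\av{|\Pi'|}\big)\Big).
\end{multline*}
We have $\int_\Omega U\av{|\p_tf|}\leq Cg\|\p_tf\|_{L^1}$. By \eqref{small}, for fixed $L$ and $\delta$,
\begin{equation}\label{rem}
\begin{gathered}
\|\n j\|_{L^2}+\|X1_{\{\theta>0\}}\|_{L^2}\to0,\\
\limsup_n\int_I\!\int_\Omega\theta\big(|Y|+|\av{(\sM f)\Pi'}|\big)\leq C\sqrt\delta.
\end{gathered}
\end{equation}
Finally, $F$ is bounded in $L^\infty(H^1)$, so Lemma \ref{Lhardy} gives $\|\av{F\n z_n}\|_{L^2}\leq C$.

\textbf{3) The truncated identity.} Part of $\p_t\theta$ is only bounded in $L^1$, so we truncate $j$ at a small level, as in \cite{BM}. For $\eta>0$ let $H(j)=\eta\arctan(j/\eta)$ and $\Theta=\theta H'(j)$. Then $0\leq\Theta\leq\theta$ and $|\n\Theta|\leq|\n\theta|+\eta^{-1}\theta|\n j|$.

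We apply \eqref{chain} to $\theta H(j)$, which is supported in a fixed compact subset of $I\times\Omega$, and we integrate. By \eqref{bal},
\begin{multline*}
\int_I\!\int_\Omega\Theta\,\av{\n F\cdot\n z_n+f\Pi'}
=\int_I\!\int_\Omega\Big(Y_\theta H(j)-X_\theta\cdot\n H(j)\\
-\n\Theta\cdot\big(\av{F\n z_n}+X\big)+\Theta\big(Y+\av{(\sM f)\Pi'}\big)\Big).
\end{multline*}
Corollary \ref{Ccut} and \eqref{rem} now give
\begin{equation}\label{upper}
\limsup_n\int_I\!\int_{\R^N}[\Theta]\,(\n F\cdot\n z_n+f\Pi')\leq C_L\eta+\frac CL+C\sqrt\delta.
\end{equation}

\textbf{4) Lower bound for the left-hand side.} We have
$$\n F\cdot\n z_n=\va|\n y_n|^2+\va\n y_n\cdot\n T_{M_n}z+y_n\n\va\cdot\n z_n.$$
The last term tends to $0$ in $L^1$. The contribution of the middle term to \eqref{upper} also tends to $0$. Indeed, $\n T_{M_n}z\to\n z$ in $L^2$, so up to an arbitrarily small error we may replace $\n T_{M_n}z$ by a fixed smooth field. We then integrate by parts, using that $\n[\Theta]$ is bounded in $L^2$ and that $y_n\to0$ in $L^2(I\times\mathcal B)$.

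For the pressure we claim that, for large $n$,
\begin{equation}\label{press}
f\Pi'\geq c\,\va\,(\rho_n^\gamma-\rho^\gamma)_+-C\exp(CM_n)\,\va\,|z_n-z|.
\end{equation}
If $z_n\geq2M_n$, then $f\geq\va\rho_nz_n/(2a)\geq c\va\rho_n$ and $\Pi'\geq c\rho_n^{\gamma-1}$, which is enough. If $z_n<2M_n$, then $(\rho_n^\gamma-\rho^\gamma)_+\leq C\exp(CM_n)|z_n-z|$. Moreover $f\Pi'\geq0$ unless $|z_n|<M_n$. In that last case $|y_n|\leq|z_n-z|$ and $|\Pi'|/\sqrt\kappa\leq C\exp(CM_n)$. This proves \eqref{press}. Its last term tends to $0$ in $L^1$ by the choice of $M_n$.

\textbf{5) Conclusion.} Let $\mathcal D_n=\va\big(|\n y_n|^2+(\rho_n^\gamma-\rho^\gamma)_+\big)$, which is bounded in $L^\infty(L^1)$. We have
$$1-\Theta\leq1-\theta+\eta^{-1}|j|,\qquad[|j|]\leq[\av{|f|}U]\leq o(1)\,g.$$
By Corollary \ref{Ccut}(i), $\limsup_n\iint[1-\Theta]\mathcal D_n\leq C/L$. Adding this to \eqref{upper} and using step 4, we obtain
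$$\limsup_n\int_I\!\int_{\R^N}\mathcal D_n\leq C_L\eta+\frac CL+C\sqrt\delta.$$
Let $\delta\to0$ and $\eta\to0$, and then $L\to\infty$. It follows that $\mathcal D_n\to0$ in $L^1$. Also $(\rho^\gamma-\rho_n^\gamma)_+\to0$ in $L^1_{loc}$, by dominated convergence. Since $I$, $\mathcal B$ and $\va$ are arbitrary, and the bounds on $\n z_n$ and $\rho_n^\gamma$ are uniform in time, the theorem follows.
\end{proof}

\subsection{Existence of global weak solutions for large data}
\begin{theorem}\label{Tmain}
Let $N\in\{2,3\}$ and assume (H1)--(H3). For all initial data $(\rho_0,u_0)$ of finite energy, system \eqref{sys} has a global weak solution in the sense of Definition \ref{Dweak}. In addition, $\rho(t)^{-r/2}\in H^1_{loc}(\R^N)$ for a.e.\ $t>0$.
\end{theorem}
\begin{proof}
Take the approximate solutions of Proposition \ref{Papp} in the appendix. By a diagonal extraction we may assume that, for every $T$, the conclusions of Theorem \ref{Tcomp} hold and $u_n\rightharpoonup u$ in $L^2(0,T;H^1)$. By \eqref{q}, $\rho_n\to\rho$ in $C([0,T];L^p_{loc})$ for some $p>3$.

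Since $\sigma_n\to0$ in $L^2(L^\ell_{loc})$ for all $\ell<2$, and $u_n$ is bounded in $L^2(L^6)$, the terms $\rho_n\sigma_n$ and $\rho_n\sigma_nu_n$ tend to $0$ in $L^1(0,T;L^1_{loc})$. Theorem \ref{Tcomp} and \eqref{coef} allow us to pass to the limit in $P(\rho_n)$ and in every term of the expression \eqref{K} for $K$. The stresses $S_n=(1+\rho_n)^{m/2}\tilde S_n$ are bounded in $L^2(L^{1+\varepsilon}_{loc})$ for some $\varepsilon>0$. By Egorov's theorem, their weak limit is given by \eqref{S}.

The momenta $\rho_nu_n$ are bounded in $L^\infty(L^{3/2}_{loc})$. By \eqref{app} they are equicontinuous in time with values in $\mathcal D'$. Since $L^{3/2}_{loc}$ embeds compactly in $H^{-1}_{loc}$, they converge to $\rho u$ in $C([0,T];H^{-1}_{loc})$. Hence $\rho_nu_n\otimes u_n\to\rho u\otimes u$ in $\mathcal D'$. Thus $(\rho,u)$ solves \eqref{sys} with the prescribed data, and \eqref{energy} follows by weak lower semicontinuity. The last assertion follows from Theorems \ref{T2} and \ref{T3} and Fatou's lemma.
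\end{proof}

\begin{remark}\label{Rlimit}
We do not prove existence for $r<2$, in particular for a constant capillarity. Theorem \ref{Tcomp} does not extend to that range. Indeed, the vacuum then corresponds to a finite value $z_*<0$ of $z$, and $a=(1-\frac r2)(z-z_*)$ near it. Let $\bar z\in C_0^\infty$ satisfy $\bar z\geq z_*$, with equality on a ball, and let $0\leq\zeta\leq1$ be a bump function supported in this ball. Set
$$z_n=\Big(1-\frac1n\Big)\bar z+\frac{|z_*|}{2n}\,\zeta\sin(nx_1),\qquad u_n=0,\qquad\sigma_n=0,$$
and $S_n=(P(\rho_n)-P(\bar\rho))\mathrm{Id}-K_n$. These are approximate solutions with a common bound, but $\n z_n$ does not converge strongly.

We do not claim that the condition $\gamma>2-\beta$ in (H3) is optimal. It enters only through \eqref{q} and plays no role in Theorem \ref{T3}.
\end{remark}

\section{Appendix: construction of approximate solutions}
Let $(\rho_0,u_0)$ have finite energy. Define $\rho_0^n$ and $u_0^n$ by $A(\rho_0^n)=T_nA(\rho_0)$ and $\sqrt{\rho_0^n}\,u_0^n=\sqrt{\rho_0}\,u_0$. Their energy is at most $\mathcal E_0$, and $(\rho_0^n,\rho_0^nu_0^n)\to(\rho_0,\rho_0u_0)$ in $L^1_{loc}$.

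\begin{proposition}\label{Papp}
For each $n$ there is a solution $(\rho_n,u_n,S_n,\sigma_n)$ of \eqref{app} on $(0,\infty)$, with data $(\rho_0^n,u_0^n)$, which satisfies \eqref{S} and \eqref{energy}. On each $(0,T)$ it is an approximate solution with a bound independent of $n$. Moreover $\sigma_n\to0$ in $L^2(0,T;L^\ell_{loc})$ for all $\ell<2$.
\end{proposition}
\begin{proof}
Fix $n$. Let $\Psi$ be smooth and nondecreasing on $(-n-1,n+1)$, zero on $[-n,n]$, and unbounded at both ends. We choose
$$\sigma=\frac1a\Big(\frac1n(\D z-\Pi_z)-\Psi(z)\Big),$$
so that the mass equation becomes
\begin{equation}\label{par}
\p_tz+u\cdot\n z+a\dv u+\Psi(z)=\frac1n(\D z-\Pi_z).
\end{equation}

\textbf{1) Galerkin approximation.} We follow the usual scheme for compressible fluids, see \cite[Chapter 7]{F}. Let $\mathcal X_k$ be increasing finite dimensional subspaces of $C_0^\infty(\R^N;\R^N)$. We choose them so that every test field is a $C^1$ limit of elements of $\bigcup_k\mathcal X_k$ supported in a fixed compact set.

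Let $u$ lie in a bounded subset of $C([0,T];\mathcal X_k)$. Constants close enough to $n+1$ and $-n-1$ are then a supersolution and a subsolution of \eqref{par}, and between them the nonlinearities are Lipschitz. So \eqref{par} has a unique solution $z\in C([0,T];H^1)\cap L^2(0,T;H^2)$ with datum $A(\rho_0^n)$ which stays between these constants. It depends continuously on $u$.

We couple \eqref{par} with
\begin{equation}\label{gal}
\frac d{dt}\int\rho u\cdot\zeta=\int\Big((\rho u\otimes u-S):\n\zeta+\Phi\dv(\rho\zeta)+\frac12\rho\sigma u\cdot\zeta\Big),\qquad\zeta\in\mathcal X_k,
\end{equation}
where $u(0)$ is the projection of $u_0^n$ onto $\mathcal X_k$ in $L^2(\rho_0^ndx)$. The density is bounded above and below, and the right-hand side is bounded in $L^2$ in time. Schauder's theorem therefore gives a local solution.

\textbf{2) Estimates.} Taking $\zeta=u$ in \eqref{gal} and using the mass equation, we find
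$$\frac{d\mathcal E}{dt}+\int S:\n u=\int\rho\sigma\Phi
=-\frac1n\int|\D z-\Pi_z|^2-\int\big(\Psi_z|\n z|^2+\Psi\,\Pi_z\big).$$
The last integrand is nonnegative. So the solution is global and satisfies \eqref{energy}. The first part of $\sigma$ has norm at most $Cn^{-1/2}$ in $L^2(L^2)$.

To bound the second part, let $\Psi_+=\max(\Psi,0)$, and let $\hat\Psi$ be its primitive vanishing for $z\leq n$. Then $0\leq\hat\Psi\leq\Psi_+$, and $\hat\Psi(z)=0$ at $t=0$. Multiplying \eqref{par} by $\Psi_+(z)$ gives
$$\int_0^T\!\!\int\Psi_+^2\leq\int_0^T\!\!\int(1+a)\Psi_+|\dv u|.$$
By \eqref{coef}, the values of $a$ on $[n,n+1]$ are comparable, uniformly in $n$. Hence $\|\Psi_+/a\|_{L^2(L^2)}\leq C\|\dv u\|_{L^2(L^2)}$. The negative part of $\Psi$ is treated in the same way. With Lemma \ref{Lenergy}, we obtain the bound of Definition \ref{Dapp}, uniformly in $k$ and $n$.

\textbf{3) The limit $k\to\infty$.} For fixed $n$, the Galerkin solutions satisfy $|z_k|\leq n+1$ and are bounded in $L^2(0,T;H^2)$. By \eqref{zt} and the Aubin--Lions lemma, a subsequence converges in $C([0,T];L^2_{loc})\cap L^2(0,T;H^1_{loc})$ and a.e.

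The velocities are bounded in $L^\infty(L^2)\cap L^2(H^1)$. By \eqref{gal}, a subsequence of $\rho_ku_k$ converges weakly in $L^2$, uniformly in time, and hence strongly in $C([0,T];H^{-1}_{loc})$. It follows that $\rho_k|u_k|^2\to\rho|u|^2$ in $\mathcal D'$, and so $u_k\to u$ in $L^2_{loc}$. The quantities $\n u_k$, $\Phi_k$ and $\sigma_k$ converge weakly in $L^2$ and enter the equations linearly. We can thus pass to the limit and obtain \eqref{app}, with the same bounds.

Finally, the weak limit of $\Psi(z_k)/a(z_k)$ is bounded in $L^2(L^2)$ uniformly in $n$, and it vanishes where $|z_n|<n$. The set $\{|z_n(t)|\geq n\}$ has measure at most $Cn^{-2}$. Hence $\sigma_n\to0$ in $L^2(0,T;L^\ell_{loc})$ for $\ell<2$.
\end{proof}

\end{document}
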